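# Long-lived solitons in quadratic nonlinear photonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bright solitons in one-dimensional quadratic nonlinear photonic crystals whose effective quadratic nonlinearity vanishes, using the full periodic equations. For every grating that makes the fundamental self-focusing, we prove that a sufficiently wide soliton withstands any small finite-energy perturbation over a distance inversely proportional to the size of the perturbation. This holds down to exponentially small perturbations, so that the soliton can survive for *exponentially many diffraction lengths*. The bright soliton with a strong second harmonic behaves differently. Above an explicit threshold, it has a fast instability that the averaged equations do not contain. We also correct the induced cubic coefficient for strong linear gratings.

---

A periodic structure in a quadratic ($\chi^{(2)}$) medium controls the exchange of power between a wave and its second harmonic (SH). The best known example is quasi-phase-matching (QPM), in which one harmonic of a grating compensates the phase mismatch [1]. Homogeneous quadratic media support solitons [2], and it is natural to ask what becomes of them in a quadratic nonlinear photonic crystal (QNPC), where both the linear and the nonlinear susceptibility are periodic.

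Clausen, Bang, and Kivshar showed that the remaining grating harmonics induce cubic nonlinearities in the equations for the average fields [3]. Corney and Bang added a linear grating, which can cancel the effective quadratic nonlinearity, and found that the induced terms then support solitons on their own [4]. Their evidence was first-order averaging together with simulations. Conforti later summed the induced nonlinearity of a square nonlinear grating away from phase matching [5].

Averaging cannot decide how long such a soliton lives. A grating of wavenumber $\kappa$ is resonant with transverse wavenumbers of order $|\kappa|^{1/2}$, which the averaged equations ignore. For plane waves these resonances produce additional gain bands [6], and in dispersion-managed fibres similar resonances make solitons radiate [7]. Rigorous averaging theorems for Schrödinger equations are available [8], some with exponentially small remainders as long as the field stays analytic [9]. To our knowledge, none gives a lifetime for a QNPC soliton. The case without effective quadratic nonlinearity is especially delicate, because the coupling felt by the resonant waves then diverges like $|\kappa|^{1/2}$.

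In this Letter we treat both bright solitons of Ref. [4] without averaging. We prove that *the soliton without SH survives for at least $\exp({\rm const}\,|\kappa|^{1/2})$ diffraction lengths*, and that *the soliton with a strong SH can be unstable with a growth rate proportional to $|\kappa|^{1/2}$*.

We consider type I SH generation in a lossless slab waveguide, with the normalization of Ref. [4]:

$$
\begin{aligned}
i\partial_zE_1+\tfrac12\partial_x^2E_1+\alpha_1(z)E_1+\chi(z)E_1^*E_2e^{i\beta z}&=0,\\
i\partial_zE_2+\tfrac14\partial_x^2E_2+2\alpha_2(z)E_2+\chi(z)E_1^2e^{-i\beta z}&=0.
\end{aligned}\tag{1}
$$

The units of $x$ and $z$ are the beam width and the diffraction length. The gratings $\alpha_j$ and $\chi$ are real, bounded, and of period $2\pi/|\kappa|$, and the $\alpha_j$ have zero mean. The residual mismatch is $b=\beta-\kappa$.

The linear gratings can be absorbed exactly into a phase. We define

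$$
\Theta=\kappa z+2\int_0^z(\alpha_2-\alpha_1)\,dz',\qquad
\chi e^{i\Theta}=\sum_n\chi_ne^{in|\kappa|z},\qquad
\gamma=\sum_{n\ne0}\frac{|\chi_n|^2}{n|\kappa|},\tag{2}
$$

and assume $\gamma\neq0$. As we shall see, $\chi_0$ is the effective quadratic coefficient and $\gamma$ is the induced cubic one.

The square gratings of Ref. [4] have $\alpha_j=\pm a_j$ and $\chi=d_0\pm d$ on the two half periods. At the cancellation point $\kappa=2(a_2-a_1)d_0/d$ found there, we have $\chi=d_0\Theta'/\kappa$. Thus $\chi e^{i\Theta}$ is the derivative of the periodic function $d_0e^{i\Theta}/(i\kappa)$, and $\chi_0=0$ exactly. By Parseval's identity, $i\gamma$ is the mean of $\chi e^{i\Theta}$ times the conjugate of this primitive. Hence

$$
\gamma=d_0^2/\kappa .\tag{3}
$$

This replaces the value $[d_0^2+d^2(1-8/\pi^2)]/\kappa$ of Ref. [4], which treats the linear grating as a perturbation. At cancellation, $a_2-a_1$ is of order $\kappa$.

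Returning to general gratings, we put $\epsilon=|\kappa|^{-1/2}$, $\tau=z/\epsilon^2$, and

$$
E_1=|\gamma|^{-1/2}w\,e^{iz/2+i\int_0^z\alpha_1},\qquad
E_2=|\gamma|^{-1/2}v\,e^{i(1-b)z+2i\int_0^z\alpha_2}.
$$

The coupling becomes $q=|\gamma|^{-1/2}\chi e^{i\Theta}=\rho+\epsilon^{-1}c(\tau)$. Here $\rho=\chi_0/|\gamma|^{1/2}$, and $c=\sum_{n\neq0}c_ne^{in\tau}$ satisfies $\Gamma\equiv\sum|c_n|^2/n={\rm sign}\,\gamma$. For a given crystal, $c$ does not depend on the beam width, and $\epsilon\to0$ is the limit of wide beams. With $u=(w,v)$ and $D=-i\partial_x$, Eqs. (1) are equivalent to

$$
u_z=-iAu+f(z,u),\qquad f=i(qw^*v,\;q^*w^2),\qquad
A={\rm diag}\Big(\frac{1+D^2}{2},\;\frac{D^2}{4}+1-b\Big).\tag{4}
$$

We write $f=\epsilon^{-1}g(\tau,u)+g_\rho(u)$, where $g$ and $g_\rho$ are obtained from $f$ by replacing $q$ with $c$ and $\rho$. We use the real inner product $\langle u,\tilde u\rangle={\rm Re}\int(w\tilde w^*+\frac12v\tilde v^*)\,dx$, its norm $\|u\|$, and the energy norm $\|u\|_1^2=\|u\|^2+\|u_x\|^2$. With $G={\rm diag}(1,2)$, Eq. (4) conserves the power $\langle Gu,u\rangle$ and is invariant under translations and the rotations $e^{i\vartheta G}$.

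Let a bar denote the mean over $\tau$, let $\partial_\tau^{-1}$ give the zero-mean primitive of the zero-mean part, and let $g_u$ be the derivative of $g$ in $u$. Since $\overline{c\,(\partial_\tau^{-1}c)^*}=i\Gamma$, averaging replaces $\epsilon^{-1}g$ by

$$
g_{\rm av}(u)=\overline{g_u\,\partial_\tau^{-1}g}
=i\Gamma\big((|v|^2-|w|^2)w,\;2|w|^2v\big).\tag{5}
$$

For $\rho=0$ this gives the two bright solitons of Ref. [4]. They are $\phi=({\rm sech}\,x,0)$ for $\Gamma=-1$, and $\frac12(1,\sqrt5)\,{\rm sech}\,x$, with a rotating SH phase, for $\Gamma=1$. Our main result concerns the first of these.

*Fix $b<1$ and any bounded grating $c$ with $\Gamma=-1$. There is a constant $K$ with the following property. For $\epsilon,|\rho|\le1/K$ there is a profile $U(z,x)$, with the period of the grating in $z$, such that $\|U(z)-\phi\|_1\le K(\epsilon+|\rho|)$. If $e^{-1/(K\epsilon)}\le\delta\le1/K$, then every solution of Eq. (4) with $\|u(0)-U(0)\|_1\le\delta$ satisfies*

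$$
\inf_{\vartheta,y}\big\|u(z)-e^{i\vartheta G}U(z,\cdot-y)\big\|_1\le K\delta
\qquad\text{for}\quad 0\le z\le\frac{\epsilon}{K\delta}.\tag{6}
$$

In particular, the input $U(0)$ keeps its shape with exponential accuracy up to $z=K^{-1}\epsilon\,e^{1/(K\epsilon)}$. The perturbation need be neither symmetric nor smooth, and the cancellation of $\chi_0$ need not be exact. By Eq. (3), the result covers all the cancelled square gratings with $\kappa<0$.

The proof has four steps. The first two construct the profile and a conserved quadratic form for an auxiliary equation without resonances. The third shows that resonant waves leave the beam before they can be amplified much, and the fourth combines these facts. We draw on the energy method for solitons [10], the invariant forms of periodic Hamiltonian systems [11], energies modified at high wavenumbers [12], and the commutator proof of local smoothing [13].

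The only spectral input concerns the cubic Schrödinger equation. For a perturbation $\eta=(\eta_1,\eta_2)$, the derivative of $g_{\rm av}$ at $\phi$ is $i\mathcal U$, where $\mathcal U\eta={\rm sech}^2x\,(2\eta_1+\eta_1^*,-2\eta_2)$. The first component of $\mathcal L=A-\mathcal U$ is the usual Hessian at the cubic soliton, and the second is positive definite because $b<1$. By Ref. [10], the kernel of $\mathcal L$ is therefore spanned by $i\phi$ and $\phi_x$, and

$$
\langle\mathcal L\eta,\eta\rangle\ge C^{-1}\|\eta\|_1^2-C\Sigma(\eta),\qquad
\Sigma=\langle\eta,\phi\rangle^2+\langle\eta,i\phi\rangle^2+\langle\eta,\phi_x\rangle^2.\tag{7}
$$

Until the last step, $C$ denotes constants that depend only on $c$ and $b$. We choose a small number $h$, then a small number $\sigma$, and finally take $|\rho|$ and $\epsilon\le h^2$ small enough.

*The first step is to construct the profile.* Let $N=h/\epsilon$. Fix a smooth even function $s(k)$ that is nondecreasing in $|k|$, equals $k^2$ for $|k|\le1$, and is constant for $|k|\ge2$. Define $A_N$ by replacing $D^2$ in $A$ with $N^2s(D/N)$. We seek a periodic solution of the auxiliary equation

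$$
U_z=-iA_NU+f(z,U)\tag{8}
$$

in the space $X$ of analytic, localized functions with norm

$$
\|V\|_X=\sum_{j=0}^2\big\|(1+|k|)e^{|k|}\partial_k^j\hat V\big\|_{L^2}.
$$

By Young's inequality, $X$ is an algebra. It contains $\phi$, because $\hat\phi$ decays like $e^{-\pi|k|/2}$. On $X$ we have $\epsilon^2A_N=O(h^2)$ and $A_N^{-1}-A^{-1}=O(N^{-2})$.

Write $U=U^0+\epsilon U^1(\tau)$, with $U^0$ and $U^1$ even in $x$ and $\overline{U^1}=0$. Add a term $\nu U^0$ to the right side of Eq. (8), where $\nu$ is a real unknown. Since $g$ is quadratic in $u$ and has zero mean, the oscillating and mean parts of the equation, together with a phase condition, are

$$
\begin{aligned}
&U^1-\partial_\tau^{-1}\big[g(\tau,U)+\epsilon g_\rho(U)-i\epsilon^2A_NU^1\big]=0,\\
&U^0+iA_N^{-1}\Big[\,\overline{g_u(\tau,U^0)U^1+\epsilon g(\tau,U^1)+g_\rho(U)}+\nu U^0\Big]=0,\\
&\langle U^0,i\phi\rangle=0.
\end{aligned}\tag{9}
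$$

We regard $U^1$ as a continuous $X$-valued function of $\tau$.

Consider the limit system obtained by dropping all terms with $\epsilon$ or $\rho$ and replacing $A_N^{-1}$ by $A^{-1}$. It has the solution $U^0=\phi$, $U^1=\partial_\tau^{-1}g(\tau,\phi)$, $\nu=0$. After elimination of $U^1$, its linearization there is

$$
(\eta,\nu)\mapsto\big(A^{-1}(\mathcal L\eta+i\nu\phi),\;\langle\eta,i\phi\rangle\big).
$$

This is a compact perturbation of the identity, because $A^{-1}\mathcal U$ gains both smoothness and decay. If $\mathcal L\eta=-i\nu\phi$, pairing with $i\phi$ gives $\nu=0$. Evenness and the phase condition then give $\eta=0$. The linearization is thus invertible.

On bounded sets, the system (9) and its derivative differ from their limits by $O(h^2+|\rho|)$. At the limit solution its left side is $O(\epsilon+|\rho|)$, because $A\,g(\tau,\phi)$ is bounded in $X$ and $N^{-2}\le\epsilon$. The contraction principle gives a solution with

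$$
\|U^0-\phi\|_X+\sup_\tau\|U^1-\partial_\tau^{-1}g(\tau,\phi)\|_X\le C(\epsilon+|\rho|).\tag{10}
$$

The power of this solution changes at the rate $2\nu\langle GU,U^0\rangle$. The mean rate $2\nu\langle GU^0,U^0\rangle$ must vanish, so $\nu=0$. Hence $U$ solves Eq. (8) and has constant power. Its residual in the true equation, $R=-i(A-A_N)U$, contains only wavenumbers $|k|\ge N$, so that $\|R\|_1\le Ce^{-N/2}$.

*The second step is to find a conserved quadratic form.* Write $U=(U_1,U_2)$. The linearization of Eq. (8) is $\eta_z=B(z)\eta$, where $B=-iA_N+i\mathcal V$ and

$$
\mathcal V\eta=\big(qU_1^*\eta_2,\;2q^*U_1\eta_1\big)+\big(qU_2\eta_1^*,\;0\big)
\equiv\mathcal V_1\eta+\mathcal V_2\eta .
$$

Since $\mathcal V$ is symmetric, the propagator $S(z,z')$ preserves $\langle i\eta,\tilde\eta\rangle$. Let $T=2\pi\epsilon^2$ and $M(z)=S(z+T,z)$, and define

$$
L=\frac{i(M-M^{-1})}{2T},\qquad Q=\langle L\eta,\eta\rangle=T^{-1}\langle i(M-1)\eta,\eta\rangle .\tag{11}
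$$

The operator $L$ is symmetric. Since $M(z)=S(z,0)M(0)S(z,0)^{-1}$, the form $Q$ is exactly conserved by $\eta_z=B\eta$. The symmetry modes $iGU$ and $U_x$ are periodic solutions of that equation, so $L$ annihilates them.

To estimate $Q$, let $H_N$ be the space with norm $|\eta|_N=\langle A_N\eta,\eta\rangle^{1/2}$, and let $H_N^*$ be its dual. The Fourier weight of this norm is comparable to $\min(1+|k|,N)$. Multiplication by $V$ or $V_x$, with $V\in X$, is therefore bounded on both spaces uniformly in $N$. On both spaces, $T\mathcal V=O(\epsilon)$ and $TB=O(h^2)$. In addition, $A_N$ has norm one from $H_N$ to $H_N^*$. We expand

$$
T^{-1}(M-1)=\sum_{n\ge1}T^{-1}\int_{z<z_n<\dots<z_1<z+T}B(z_1)\cdots B(z_n)\,dz_1\cdots dz_n\tag{12}
$$

and measure all terms as maps from $H_N$ to $H_N^*$.

At order $n\ge2$, the terms containing $A_N$ have total norm at most $n(Ch^2)^{n-1}/n!$, so their sum is $O(h^2)$. The terms with $n\geq3$ that contain only $\mathcal V$ sum to $O(\epsilon)$. There remain $-iA_N$ and the single and double integrals of

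$$
i\mathcal V=\epsilon^{-1}g_u(\tau,U^0)+g_u(\tau,U^1)+O(|\rho|).
$$

The first term here has zero mean. By Eq. (10), the single and double integrals equal, up to $O(\epsilon+|\rho|)$,

$$
\overline{g_u\big(\tau,\partial_\tau^{-1}g(\tau,\phi)\big)}
\qquad\text{and}\qquad
\overline{g_u(\tau,\phi)\,\partial_\tau^{-1}g_u(\tau,\phi)} .
$$

Their sum is the derivative of Eq. (5) at $\phi$, namely $i\mathcal U$. Consequently $L=A_N-\mathcal U+O(h^2+|\rho|)$.

Now split $\eta$ at $|k|=N$. Equation (7) applies to the low part, and the high part has $L^2$ norm at most $C|\eta|_N/N$. For small $h$ and $|\rho|$ we obtain

$$
|\langle L\eta,\tilde\eta\rangle|\le C|\eta|_N|\tilde\eta|_N,\qquad
Q\ge C^{-1}|\eta|_N^2-C\Sigma(\eta).\tag{13}
$$

Commuting the series (12) with $\partial_x$ replaces one factor $\mathcal V$ by $\mathcal V_x$. The same estimates show that the resulting series is $O(1)$, since the $\epsilon^{-1}$ part of $\mathcal V_x$ also has zero mean. Thus

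$$
2|\langle L\eta,\eta_x\rangle|=|\langle[\partial_x,L]\eta,\eta\rangle|\le C|\eta|_N^2 .\tag{14}
$$

*The third step is to control the high wavenumbers in the true equation.* Let $r=(1+x^2)^{-1/2}$. Suppose that $W(k)>0$ satisfies $|W'|\le\sigma W$ with $\sigma\le\frac12$, and write $W$ also for $W(D)$. For $V\in X$ we claim that, as operators on $L^2$,

$$
\big\|r^{-1}(WVW^{-1}-V)r^{-1}\big\|\le C\sigma\|V\|_X .\tag{15}
$$

Indeed, the Fourier kernel of $WVW^{-1}-V$ is a constant times $\hat V(k-k')[W(k)/W(k')-1]$. The factors $r^{-1}=|1+ix|$ require at most one derivative in each of $k$ and $k'$. The kernel and these derivatives are bounded by $C\sigma e^{|k-k'|}\sum_{j\le2}|\partial^j\hat V(k-k')|$, which is integrable in $k-k'$. Young's inequality gives Eq. (15). Since $r^{-2}V$ is bounded, it follows that

$$
\|r^{-1}WV\eta\|\le C\|V\|_X\|rW\eta\| .\tag{16}
$$

We also note that a bounded Lipschitz function of $D$ is bounded in the norms $\|r^{\pm1}\cdot\|$. This follows by commuting it with $x$ and by duality.

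We use the weights

$$
W_+(k)=\begin{cases}Ne^{\sigma(k-N)},&k\le N,\\ k,&k\ge N,\end{cases}
\qquad W_-(k)=W_+(-k).
$$

For small $\epsilon$ they satisfy $|W_\pm'|\le\sigma W_\pm$ and $W_\pm\le1+|k|$. Also $W_\pm\le Ne^{-\sigma N}e^{\sigma|k|}$, so that $\|W_\pm U\|_1\le CNe^{-\sigma N}$. The fields $\xi_\pm=W_\pm\eta$ describe the fast waves moving to the right and to the left. The quantity $|\eta|_N^2+\|\xi_+\|^2+\|\xi_-\|^2$ is comparable to $\|\eta\|_1^2$, uniformly in $N$.

While the solution $u$ stays near the orbit of $U$, the implicit function theorem gives $\vartheta(z)$ and $y(z)$ such that

$$
u(z,x)=e^{i\vartheta G}(U+\eta)(z,x-y),\qquad
\langle\eta,i\phi\rangle=\langle\eta,\phi_x\rangle=0,\qquad \|\eta(0)\|_1\le C\delta .
$$

Since $f$ is quadratic,

$$
\eta_z=-iA\eta+i\mathcal V\eta+f(z,\eta)+R+(y'\partial_x-i\vartheta'G)(U+\eta).\tag{17}
$$

Pairing this equation with $i\phi$ and $\phi_x$, and using the Sobolev inequality for $f$, we find

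$$
|\vartheta'|+|y'|\le C(\epsilon^{-1}\|\eta\|_1+e^{-N/2}),\qquad
\|f(z,\eta)\|_1\le C\epsilon^{-1}\|\eta\|_1^2.\tag{18}
$$

For now we take $u(0)$ to be smooth, which justifies the differentiations below. Define

$$
\begin{gathered}
I=\sum_\pm\langle\psi_\pm\xi_\pm,\xi_\pm\rangle,\qquad \psi_\pm=2\mp\arctan x,\\
Y=\sum_\pm\|r\xi_\pm\|^2,\qquad
\mathcal E=\epsilon^{-1}\|\eta\|_1^3+e^{-\sigma N/2}\|\eta\|_1 .
\end{gathered}
$$

We estimate the $\xi_+$ part of $dI/dz$ term by term. The $\xi_-$ part is its mirror image.

Since $\psi_+'=-r^2$, diffraction contributes $-\langle r\xi_+,Dr\xi_+\rangle$, with an extra factor $\frac12$ in the SH component. This contribution is at most

$$
-\tfrac N4\|r\xi_+\|^2+\big\|(N/2-D)_+^{1/2}\,r\xi_+\big\|^2 .
$$

The transform of $r\xi_+$ is bounded pointwise by $CW_+(k)\,[(e^{\sigma|\cdot|}|\hat r|)*|\hat\eta|](k)$. Moreover $e^{|k|/2}\hat r$ is integrable, $\hat r$ being a multiple of the Bessel function $K_0(|k|)$. The last term in the display is therefore at most $CN^2\sigma^{-1}e^{-\sigma N}\|\eta\|^2\le C\mathcal E$.

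The large coupling $\mathcal V_1$ only exchanges power locally between the two harmonics, and $\langle\psi_+\xi_+,i\mathcal V_1\xi_+\rangle=0$. It thus enters only through its commutator with $W_+$, which by Eq. (15) contributes at most $C\sigma\epsilon^{-1}Y$.

The coupling $\mathcal V_2$ creates pairs of waves, but it contains the small SH, $\|U_2\|_X\le C(\epsilon+|\rho|)$. Using $W_+(\eta_1^*)=(W_-\eta_1)^*$ and Eq. (16), we see that it contributes at most $C(\epsilon+|\rho|)\epsilon^{-1}Y$.

The term $i\vartheta'G\eta$ contributes nothing, and $y'\eta_x$ contributes at most $|y'|\,\|\xi_+\|^2$ after an integration by parts. This and all remaining terms are $O(\mathcal E)$, by Eq. (18) and the bounds on $R$ and $W_\pm U$.

Recall that $N=h/\epsilon$. Taking $\sigma$, $|\rho|$, and $\epsilon$ small compared with $h$, we conclude that

$$
\frac{dI}{dz}\le-\frac{h}{8\epsilon}\,Y+C\mathcal E .\tag{19}
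$$

*The last step is to combine the two functionals.* The conservation of $Q$ under $B$ and the identities $L(iGU)=LU_x=0$ give

$$
\frac{dQ}{dz}=2\big\langle L\eta,\,-i(A-A_N)\eta+f(z,\eta)+R-i\vartheta'G\eta+y'\eta_x\big\rangle .
$$

By Eqs. (13), (14), and (18), all terms but the first are $O(\mathcal E)$.

For the first term, write $L=T^{-1}\sin(TA_N)+L_1$. The first part is a real function of $D$ in each component and contributes zero. Let $W=W_++W_-$. This weight is even, so it commutes with complex conjugation. In the norms $\|r^{\pm1}W\cdot\|$, both $TA_N$ and $TB$ are $O(h^2)$, so their propagators over one period are bounded. Duhamel's formula reads

$$
M-e^{-iTA_N}=\int_z^{z+T}e^{-i(z+T-z')A_N}\,i\mathcal V(z')\,S(z',z)\,dz',
$$

and there is a similar formula for $M^{-1}=S(z-T,z)$. With Eq. (16), these yield

$$
\|r^{-1}WL_1\eta\|\le C\epsilon^{-1}\|rW\eta\| .
$$

The symbol of $A-A_N$ vanishes for $|k|\le N$, and $W\ge|k|$ elsewhere. Hence $A-A_N=WJW$, where the symbol of $J$ is bounded and Lipschitz uniformly in $N$. It follows that

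$$
|\langle L_1\eta,i(A-A_N)\eta\rangle|\le\|r^{-1}WL_1\eta\|\,\|rJW\eta\|\le C\epsilon^{-1}Y .
$$

Thus $dQ/dz\le C\epsilon^{-1}Y+C\mathcal E$. From now on constants may depend on $h$ and $\sigma$. By Eq. (19), a large constant $\Lambda$, independent of $\epsilon$, makes $F=Q+\Lambda I$ satisfy

$$
\frac{dF}{dz}\le C\mathcal E,\qquad F(0)\le C\delta^2 .\tag{20}
$$

The powers of $u$ and $U$ are both constant, so $2\langle GU,\eta\rangle+\langle G\eta,\eta\rangle=O(\delta)$. By Eq. (10), this gives

$$
|\langle\eta,\phi\rangle|\le C\big[\delta+(\epsilon+|\rho|)\|\eta\|+\|\eta\|^2\big].
$$

The other two terms of $\Sigma$ vanish. Since $\psi_\pm>0.4$, Eq. (13) gives $F\ge C^{-1}\|\eta\|_1^2-C\delta^2$ whenever $\|\eta\|_1$, $\epsilon$, and $|\rho|$ are small.

Take $K\ge4/(\sigma h)$, so that $e^{-\sigma N/2}\le\delta^2$. As long as $\|\eta\|_1\le C_*\delta$, with $C_*\geq1$, and $z\le\epsilon/(K\delta)$, integration of Eq. (20) gives

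$$
\|\eta(z)\|_1^2\le C_1\delta^2\big(1+2C_*^3/K\big),
$$

where $C_1\ge1$ is independent of $C_*$ and $K$. Choose $C_*^2=8C_1$, and then $K\ge2C_*^3$ large enough for all the smallness conditions. The bound improves to $\|\eta\|_1\le C_*\delta/2$, so by continuity it holds on the whole interval.

Equation (4) is locally well posed in the energy norm, and its solutions continue and keep their smoothness while that norm is bounded. The solution therefore exists on the whole interval. Continuous dependence on the input removes the smoothness assumption, after enlarging $K$. This proves Eq. (6).

The proof used the weakness of the SH to control the pair creation by $\mathcal V_2$. We now show that this is essential. A grating harmonic $c_{-m}$ allows the SH to decay into two fundamental waves with transverse wavenumbers $\pm\sqrt m/\epsilon$. These cross the beam in opposite directions, as in a backward-wave parametric oscillator [14]. Both the coupling and the transverse speed are of order $1/\epsilon$, so the threshold does not recede as $\epsilon\to0$.

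*Let $\rho=0$, and let $m\ge1$ not be a multiple of four. Let $\Phi=(w_0,v_0)$, where $w_0$ is a Schwartz function and $v_0=V_0\,{\rm sech}(x/\ell)$ with $V_0,\ell>0$. Suppose that*

$$
\mu=|c_{-m}|V_0-\frac{\sqrt m}{2\ell}>0 .\tag{21}
$$

*For every $\delta>0$ there are inputs with $\|u(0)-\Phi\|_1\to\delta$ as $\epsilon\to0$ and with the following property. For each fixed $t\ge0$, the part of $u(\epsilon t)$ with $|k|>1/(2\epsilon)$ has energy norm tending to $\delta e^{\mu t}$.*

To prove this, use $t=z/\epsilon$, so that $\tau=t/\epsilon$ and $u_t=-i\epsilon Au+g(\tau,u)$. Put $p=|c_{-m}|V_0\ell/\sqrt m$, which exceeds $\frac12$, and define

$$
\begin{gathered}
P=e^{\mu t-im\tau/2}\Big(\sum_\pm P_\pm(x)\,e^{\pm i\sqrt m\,x/\epsilon},\;0\Big),\\
P_\pm=P_0\,e^{\pm x/(2\ell)}\,{\rm sech}^p(x/\ell).
\end{gathered}
$$

Choose the phase of the constant $P_0$ so that $ic_{-m}P_0^*=|c_{-m}|P_0$, and its modulus so that $\sum_\pm\int|P_\pm|^2dx=\delta^2$. The identity $1\mp\tanh x=e^{\mp x}{\rm sech}\,x$ gives

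$$
\mu P_\pm\pm\sqrt m\,P_\pm'=ic_{-m}v_0P_\mp^* .\tag{22}
$$

This is the known growing mode of a sech pump in a three-wave interaction [15].

Insert $\Phi_x+P$ into the linear equation $\eta_t=-i\epsilon A\eta+g_u(\tau,\Phi)\eta$, and multiply the residual by $e^{i\epsilon At}$. By Eq. (22), the result is $O(\epsilon)$ plus a sum of products. Each product consists of a function with a uniformly bounded $t$-derivative in $L^2$ and one of the factors

$$
c,\qquad c^*,\qquad c\,e^{im\tau}-c_{-m},\qquad c^*e^{-im\tau/4}.
$$

The first two come from $\Phi_x$, and the last two from the fundamental and SH equations for $P$. All four are periodic with zero mean, the last because $m/4$ is not an integer. An integration by parts shows that the Duhamel integral of the residual is $O(\epsilon)$ on bounded intervals of $t$.

Take as input

$$
u(0)=\Phi+\frac{\epsilon}{i\sqrt m}\Big(\sum_\pm\pm P_\pm e^{\pm i\sqrt m\,x/\epsilon},\;0\Big),
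$$

for which $u_x(0)=\Phi_x+P(0)+O(\epsilon)$. Fix $t_1$, and work on the part of $[0,t_1]$ where $\|u\|_1\le\|\Phi\|_1+\delta e^{\mu t_1}+1$. There $g$ is Lipschitz in $L^2$, and $g(\tau,\Phi)$ has zero mean. Duhamel's formula and Gronwall's inequality give $\|u-\Phi\|=O(\epsilon)$, and interpolation gives $\sup_x|u-\Phi|=O(\epsilon^{1/2})$.

The derivative $u_x$ satisfies the linear equation above exactly, with $g_u(\tau,u)$ in place of $g_u(\tau,\Phi)$. A second use of Gronwall's inequality therefore gives

$$
\|u_x-\Phi_x-P\|=O(\epsilon^{1/2}).
$$

Since $\|P(t)\|\to\delta e^{\mu t}$, the assumed bound on $\|u\|_1$ is never reached for small $\epsilon$. The result follows because the spectrum of $P$ concentrates at $k=\pm\sqrt m/\epsilon$.

The growth cannot be removed by translating or rotating the soliton, whose spectrum is negligible at these wavenumbers. For the soliton with a strong SH we have $V_0=\sqrt5/2$ and $\ell=1$. *It is thus unstable in the energy norm whenever $5|c_{-m}|^2>m$ for some $m$ not divisible by four*, and the growing mode has the rate

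$$
\tfrac12\big(\sqrt5\,|c_{-m}|-\sqrt m\big)\,|\kappa|^{1/2}\tag{23}
$$

per diffraction length. The averaged equations cannot give such a rate, because in these units they do not contain $\kappa$.

The threshold is exceeded by the square gratings of Ref. [4] themselves for suitable parameters. At cancellation, with $\kappa>0$ and $d=(m+1)d_0$, we have $c=\pm\Theta_\tau e^{i\Theta}$, where $\Theta_\tau$ equals $m+2$ and $-m$ on the two half periods. The first half contributes nothing to $c_{-m}$. On the second half the integrand is constant, and $|c_{-m}|=m/2$, which is above threshold. For $d=3d_0$, for example, the rate (23) is about $0.41\,|\kappa|^{1/2}$.

The same mechanism shows why the distance in Eq. (6) must depend on $\delta$. Let $\Gamma=-1$ and $\rho=0$, and suppose that $c_{-m}\ne0$ for some $m$ not divisible by four. Take $w_0={\rm sech}\,x$ and $V_0=\sqrt m/(|c_{-m}|\ell)$, so that $\mu=\sqrt m/(2\ell)$. With $\ell$ a large multiple of $\delta^{-2}$, we have $\|\Phi-\phi\|_1\le\delta$. For fixed small $\delta$ and $\epsilon\to0$, an input within $3\delta$ of $U(0)$ then departs from the soliton by more than one in the energy norm at

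$$
z=\epsilon\mu^{-1}\ln(2/\delta)=O\big(\epsilon\,\delta^{-2}\ln(1/\delta)\big).
$$

The factor $\epsilon$ in Eq. (6) is therefore sharp. We have not closed the gap between the powers $\delta^{-1}$ and $\delta^{-2}$.

In summary, we have proved that QNPCs with vanishing or small effective quadratic nonlinearity support exponentially long-lived bright solitons. This holds in the unaveraged equations, for every bounded grating with $\gamma<0$, and for sufficiently wide beams. At zero effective quadratic nonlinearity, the soliton with a strong SH is instead unstable above an explicit threshold set by the grating harmonics. We have not evaluated $K$, bounded the lifetime of the unperturbed soliton from above, or decided the stability of the strong-SH soliton below threshold.

The stability proof depends on resonant waves leaving the beam. It does not extend to dark solitons, whose backgrounds can amplify such waves everywhere, as the gain bands of Ref. [6] show.

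---

[1] J. A. Armstrong *et al.*, Phys. Rev. **127**, 1918 (1962); M. M. Fejer *et al.*, IEEE J. Quantum Electron. **28**, 2631 (1992).

[2] A. V. Buryak, P. Di Trapani, D. V. Skryabin, and S. Trillo, Phys. Rep. **370**, 63 (2002).

[3] C. B. Clausen, O. Bang, and Yu. S. Kivshar, Phys. Rev. Lett. **78**, 4749 (1997).

[4] J. F. Corney and O. Bang, arXiv:nlin/0007042; Phys. Rev. E **64**, 047601 (2001).

[5] M. Conforti, arXiv:1402.6915.

[6] J. F. Corney and O. Bang, Phys. Rev. Lett. **87**, 133901 (2001); arXiv:nlin/0105041; arXiv:physics/0305116.

[7] D. E. Pelinovsky and J. Yang, SIAM J. Appl. Math. **64**, 1360 (2004).

[8] T. Cazenave and M. Scialom, Rev. Mat. Complut. **23**, 321 (2010).

[9] K. Matthies and A. Scheel, Trans. Amer. Math. Soc. **355**, 747 (2003).

[10] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); Commun. Pure Appl. Math. **39**, 51 (1986).

[11] V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, New York, 1975).

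[12] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Commun. Pure Appl. Anal. **2**, 33 (2003).

[13] S. Doi, J. Math. Kyoto Univ. **34**, 319 (1994).

[14] S. E. Harris, Appl. Phys. Lett. **9**, 114 (1966).

[15] J. Satsuma and N. Yajima, Suppl. Prog. Theor. Phys. **55**, 284 (1974); D. J. Kaup, A. Reiman, and A. Bers, Rev. Mod. Phys. **51**, 275 (1979). For a recent discussion in quadratic crystals see F. Beccarini and C. Conti, arXiv:2611.34454.
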